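\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Continuation of quadratic multiple Dirichlet series]
{A short proof of the continuation of quadratic Weyl group multiple
Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\s}{\mathbf s}
\newcommand{\z}{\mathbf z}
\newcommand{\II}{\mathbf I}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\f}{\mathfrak f}
\newcommand{\prs}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
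\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Chinta and Gunnells attached a quadratic multiple Dirichlet series to each
simply-laced root system and each number field, and proved that it continues
meromorphically and has functional equations under the Weyl group. We give a
short, self-contained proof of their theorem. The main observation is that,
in rank two, their Weyl group action is the ordinary reflection action written
in a different basis. The basis consists of four weighted orbit sums.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field, and let $W$ be the Weyl group of an irreducible
simply-laced root system $\Phi$ of rank $r$. In \cite{qmds}, Chinta and
Gunnells built from the quadratic residue symbols of $K$ a Dirichlet series
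$Z$ in $r$ variables. They proved that $Z$ is meromorphic on $\C^r$, that its
poles lie on an explicit finite set of hyperplanes, and that it has a
functional equation for each element of $W$. This confirmed predictions of
\cite{wmd1} outside the stable range treated in \cite{wmd2}. Our purpose is to
give a simpler proof of this result, \cite[Theorems 5.4 and 5.5]{qmds}, for
the same series and in the same generality. The series is defined in
Section~\ref{sec:mds}, and the precise statements are Theorems~\ref{thm:fe}
and~\ref{thm:main}.

To fix ideas, take $K=\Q$ and $\Phi=A_2$. Then
\[
Z(s_1,s_2)=\sum_{m_1,m_2\ \mathrm{odd}}\frac{H(m_1,m_2)}{m_1^{s_1}m_2^{s_2}},
\]
where $H(m_1,m_2)$ is the Jacobi symbol when $m_1$ and $m_2$ are coprime. This
series goes back to Siegel \cite{si}. The problem is to choose the remaining
coefficients so that the sum over either index, with the other one fixed, has
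a functional equation of the same shape as a primitive quadratic $L$-function.
For general $\Phi$, this asks for a generating function $f$ of the prime power
coefficients that is fixed by $r$ explicit operators. One must show that these
operators generate an action of $W$, that a suitable average $f$ for the action
is regular enough, and that the resulting $Z$ continues to $\C^r$.

The first step is the essential one. In \cite{qmds} the braid relation is
reduced to four identities of rational functions, which are checked by
computer. The extension to higher order symbols in \cite{cg10} rests on longer
calculations of the same kind. Sahi, Stokman and Venkateswaran \cite{ssv} gave
a uniform proof without such calculations. They deform the permutation
representation on weights to a Hecke algebra module, induce to the affine
Hecke algebra, identify a quotient of the induced module, and localize. The
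action also arises from intertwining operators on metaplectic groups
\cite{co,mcn}. Over $\mathbb F_q(T)$, Sawin and Whitehead \cite{sw} derive
functional equations for series whose existence is proved with perverse
sheaves.

We keep the three steps of \cite{qmds}, and carry them out as follows.
\begin{enumerate}
\item For any two of the operators we write down a basis that both of them
fix (Lemma~\ref{lem:action}). In this basis they are ordinary reflections, so
all the Coxeter relations hold at once. No braid word is expanded, and no
Hecke algebra or metaplectic group is used.
\item Each term of the average is visibly bounded on a closed polydisc
(Lemma~\ref{lem:regular}). Together with invariance, this gives all the local
properties needed, including the limiting condition of \cite{qmds}. The
inductions in \cite[Lemmas 3.1(f) and 3.9]{qmds} are not needed.
\item We consider the largest convex tube to which the series continue, and
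show that it contains the far ends of a line. This avoids gluing
continuations over the $W$-translates of a region, the step for which
\cite{qmds} refers to \cite{wmd2}.
\end{enumerate}
The only results quoted are classical: quadratic reciprocity, the functional
equation and convexity bound for Hecke $L$-functions, Bochner's tube theorem,
and elementary facts about Weyl groups. The argument in (1) is particular to
quadratic symbols. It does not recover the more general actions of
\cite{cg10,ssv}.

We close the introduction by recording what is borrowed. The action, the
average, the series and the reduction to $L$-functions of one variable are
those of \cite{qmds}. The residue symbol is that of Fisher and Friedberg
\cite{ff}. The small weights that support our basis already play a central
role in \cite{ssv}. Step (2) uses devices found in \cite{cfg,dipp}; see
Remark~\ref{rem:compare}. Continuing multiple Dirichlet series by convexity is
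an idea of Bump, Friedberg and Hoffstein \cite{bfh}, developed in
\cite{dgh,wmd2}, and step (3) is an economical arrangement of it.

\section{Preliminaries}\label{sec:prelims}

Fix a finite set $S$ of places of $K$ that contains the archimedean places and
those above $2$, and for which the ring $\cO_S$ of $S$-integers is principal.
Write $\I(S)$ for the set of nonzero integral ideals prime to $S$. For
$I\in\I(S)$, let $|I|$ be its norm and $I_0$ the product of the primes
dividing it to odd order. The letter $P$ denotes a prime in $\I(S)$.

Let $C=\prod P_v^{\ord_v(4)+1}$, the product being over the finite places
$v\in S$, and let $R_C$ be the narrow ray class group modulo $C$ divided by its
squares. By Hensel's lemma, a totally positive $m\equiv1\bmod C$ is a square in
$K_v$ for every $v\in S$. Hence the character group $X$ of $R_C$ consists of
all id\`ele class characters $\psi$ that are unramified outside $S$ and
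\emph{quadratic}, by which we mean $\psi^2=1$.

We recall the residue symbol of \cite{ff}. Choose ideals
$E_1,\dots,E_h\in\I(S)$ whose classes form a basis of $R_C$ over $\Z/2\Z$, and
a generator $m_k$ of each $E_k\cO_S$. The subproducts $E$ of $E_1\cdots E_h$
form a set $\E$ of representatives for $R_C$. Let $m_E$ be the corresponding
subproduct of $m_1\cdots m_h$. Write each prime as $P=(m)EG^2$, where $m$ is
totally positive, $m\equiv1\bmod C$, $E\in\E$, and $G$ is a fractional ideal.
Put $d_P=mm_Eg^2$, where $g$ generates $G\cO_S$, and extend $I\mapsto d_I$
multiplicatively. Then $d_I$ generates $I\cO_S$, and for $v\in S$ its image in
$K_v^\times/K_v^{\times2}$ depends only on the class of $I$ in $R_C$. Let
$\chi_I$ be the character attached to $K(\sqrt{d_I})/K$, and put
$\prs IJ=\chi_I(J)$ for coprime $I,J\in\I(S)$.

\begin{prp}\label{prp:symbol}
\textup{(a)} We have $\chi_{IJ}=\chi_I\chi_J$. The part of the conductor of
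$\chi_I$ prime to $S$ is $I_0$, and the components of $\chi_I$ at the places of
$S$ depend only on the class of $I$ in $R_C$.

\textup{(b)} There is a bimultiplicative map
$\eta\colon R_C\times R_C\to\{\pm1\}$ such that $\prs JI=\eta(I,J)\prs IJ$ for
coprime $I,J$.
\end{prp}

\begin{proof}
The component of $\chi_I$ at $v$ is the Hilbert symbol $(d_I,\cdot)_v$, which
is the tame symbol for $v\notin S$. This gives (a). Part (b) is the product
formula \cite[Chapter VI, \S8]{ne}, with
$\eta(I,J)=\prod_{v\in S}(d_I,d_J)_v$.
\end{proof}

\begin{remark}
Above $2$, the exponents in $C$ exceed those of \cite{qmds} by one. We need
this in (a): over $\Q$, the Euler factor of $L(s,\chi_d)$ at $2$ depends on $d$
modulo $8$. A symbol defined with the smaller modulus is one of ours for a
suitable choice of the $m_k$, so no series is lost.
\end{remark}

Let $\xi$ be a quadratic id\`ele class character of conductor $\f$. Split its
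completed $L$-function as $L=L_SL^S$, where $L_S$ is the product of the local
factors at the places of $S$, gamma factors included. Then $L_S(s,\xi)$ has no
zeros and is holomorphic for $\re s>0$. The function $(s-1)L^S(s,\xi)$ is
entire, and
\begin{gather}
L(s,\xi)=(|D_K|\,|\f|)^{1/2-s}L(1-s,\xi),\label{eq:LFE}\\
(s-1)L^S(s,\xi)\ll|\f|\quad\text{uniformly on compact subsets of }\re s>0.
\label{eq:convexity}
\end{gather}
Here $D_K$ is the discriminant; see \cite[\S\S5.2, 5.10]{ik}. The root number
is $1$ because $L(s,\xi)$ is a Dedekind zeta function or a quotient of two.

A \emph{tube} is a set $\{\s\in\C^r:\re\s\in D\}$ with $D\subset\R^r$ open.
Bochner's theorem \cite[Theorem 2.5.10]{ho} says that a holomorphic function on
a connected tube extends holomorphically to its convex hull.

\section{The Weyl group action and the invariant function}\label{sec:action}

Normalize the inner product so that $\langle\alpha,\alpha\rangle=2$ for
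$\alpha\in\Phi$. Let $\Phi^+$ be the set of positive roots, and let $\alpha_i$,
$\sigma_i$ and $\omega_i$ be the simple roots, simple reflections and
fundamental weights. Write $i\sim j$ if $\langle\alpha_i,\alpha_j\rangle=-1$.
Put $\Lambda=\bigoplus\Z\omega_i$ and
$\rho=\sum\omega_i=\frac12\sum_{\alpha\in\Phi^+}\alpha$, and let $l$ be the
length function. We use the following standard facts \cite[Chapter 1]{humph}.
\begin{itemize}
\item $W$ is presented by relations that each involve at most two of the
$\sigma_i$.
\item $\sigma_i$ permutes $\Phi^+\smallsetminus\{\alpha_i\}$, and the longest
element of $W$ sends $\rho$ to $-\rho$.
\item If $l(\sigma_iw)>l(w)$, then $w^{-1}\alpha_i\in\Phi^+$.
\item If $w=\sigma_{i_1}\cdots\sigma_{i_l}$ is reduced, then the roots
$\beta_k=\sigma_{i_1}\cdots\sigma_{i_{k-1}}\alpha_{i_k}$ are positive and have
sum $\rho-w\rho$.
\end{itemize}

Let $F$ be the fraction field of the group ring $\C[\Lambda]$, whose monomials
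we write as $\y^\nu$. The ordinary action of $W$ on $F$ is $w\y^\nu=\y^{w\nu}$.
Fix a real number $q\ge2$, and set
\[
u=q^{-1/2},\qquad y_i=\y^{\alpha_i},\qquad x_i=uy_i,\qquad
b(t)=\frac{t-u}{1-ut}.
\]
A root $\alpha$ defines an automorphism $\epsilon_\alpha$ of $F$ by
$\epsilon_\alpha\y^\nu=(-1)^{\langle\nu,\alpha\rangle}\y^\nu$. Call $g\in F$
\emph{$\alpha$-even} if $\epsilon_\alpha g=g$ and \emph{$\alpha$-odd} if
$\epsilon_\alpha g=-g$. Let $B_\alpha$ be the linear operator that fixes the
$\alpha$-even functions and multiplies the $\alpha$-odd ones by $b(\y^\alpha)$.
Clearly $wB_\alpha w^{-1}=B_{w\alpha}$. Define
\[
\tau_i=B_{\alpha_i}\sigma_i,\qquad g|\sigma_i=\y^{-\rho}\,\tau_i(\y^\rho g).
\]
Since $\y^\rho$ is $\alpha_i$-odd and $\sigma_i\y^\rho=\y^\rho/y_i$, we have
\begin{equation}\label{eq:CG}
g|\sigma_i=\frac{b(y_i)}{y_i}\,\sigma_ig^++\frac1{y_i}\,\sigma_ig^-
=\frac{qx_i-1}{qx_i(1-x_i)}\,\sigma_ig^++\frac1{x_i\sqrt q}\,\sigma_ig^-,
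\end{equation}
where $g^+$ and $g^-$ are the $\alpha_i$-even and $\alpha_i$-odd parts of $g$.
Here $\sigma_i$ sends $x_i$ to $1/(qx_i)$, sends $x_j$ to $\sqrt q\,x_ix_j$ for
$j\sim i$, and fixes the other $x_j$. So on $\C(x_1,\dots,x_r)$,
\eqref{eq:CG} is exactly the operator of \cite[\S3]{qmds}.

Observe that $\tau_i$ fixes each of the functions
\begin{equation}\label{eq:fixed}
\begin{array}{ll}
\y^\nu&\text{if }\langle\nu,\alpha_i\rangle=0,\\
\y^\nu-u\,\y^{\sigma_i\nu}&\text{if }\langle\nu,\alpha_i\rangle=1,\\
\y^\nu+\y^{\sigma_i\nu}&\text{if }\langle\nu,\alpha_i\rangle=2.
\end{array}
\end{equation}
Indeed, the first and third are $\alpha_i$-even and $\sigma_i$-invariant. The
second is $(y_i-u)\y^{\sigma_i\nu}$, and $\tau_i$ sends it to
$b(y_i)(1-uy_i)\y^{\sigma_i\nu}$, which is the same function.

\begin{lemma}\label{lem:action}
The assignment $\sigma_i\mapsto\tau_i$ extends to a representation
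$w\mapsto\tau_w$ of $W$ on $F$.
\end{lemma}

\begin{proof}
Let $J$ be a set of one or two indices, and let $W_J$ and $\Phi_J^+$ be the
corresponding subgroup and set of positive roots. Let $\Lambda_J$ be the
lattice of weights $\nu$ with $\langle\nu,\alpha_i\rangle$ even for all
$i\in J$. It is stable under $W_J$, and its cosets in $\Lambda$ are represented
by the $2^{|J|}$ weights $\mu=\sum_{i\in J'}\omega_i$ with $J'\subset J$. Thus
$F$ has degree $2^{|J|}$ over the fraction field $F_J$ of $\C[\Lambda_J]$.

It is enough to find a basis $\{e_\mu\}$ of $F$ over $F_J$ that is fixed by
$\tau_i$ for all $i\in J$. For the elements of $F_J$ are $\alpha_i$-even, so we
shall then have
\[
\tau_i\Bigl(\sum g_\mu e_\mu\Bigr)=\sum(\sigma_ig_\mu)\,e_\mu
\qquad(g_\mu\in F_J,\ i\in J),
\]
and these $\tau_i$ will satisfy every relation that the $\sigma_i$ do. For each
representative $\mu$, put
\[
e_\mu=\sum_{\nu\in W_J\mu}(-u)^{p(\nu)}\y^\nu,\qquad
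p(\nu)=\#\{\alpha\in\Phi_J^+:\langle\nu,\alpha\rangle=-1\}.
\]

Fix $i\in J$. The roots in $\Phi_J^+$ have height at most $2$, so
$|\langle\nu,\alpha_i\rangle|\le2$ for all $\nu\in W_J\mu$. Group the terms of
$e_\mu$ according to the sets $\{\nu,\sigma_i\nu\}$, where
$\langle\nu,\alpha_i\rangle\in\{0,1,2\}$. Since $\sigma_i$ permutes
$\Phi_J^+\smallsetminus\{\alpha_i\}$, the difference $p(\sigma_i\nu)-p(\nu)$ is
$1$ if $\langle\nu,\alpha_i\rangle=1$, and is $0$ in the other two cases. Each
group is therefore a constant multiple of a function in \eqref{eq:fixed}. Hence
$\tau_ie_\mu=e_\mu$.

Finally, order $\Lambda$ lexicographically by the coordinates with respect to
the simple roots. As $\mu$ is dominant, the leading term of $e_\mu$ is
$\y^\mu$. In a sum $\sum g_\mu e_\mu$ with $g_\mu\in\C[\Lambda_J]$, the leading
exponents of the nonzero summands lie in different cosets of $\Lambda_J$, so
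the largest of them cannot cancel. The $e_\mu$ are thus linearly independent
over $F_J$, and form a basis.
\end{proof}

\begin{example}
Let $J=\{i,j\}$ with $i\sim j$, and write $v_i=1/y_i$, $v_j=1/y_j$. The basis
consists of $1$ and
\begin{gather*}
\y^{\omega_i}(1-uv_i+u^2v_iv_j),\qquad \y^{\omega_j}(1-uv_j+u^2v_iv_j),\\
\y^{\omega_i+\omega_j}
\bigl(1-u(v_i+v_j+v_i^2v_j+v_iv_j^2)+u^2v_i^2v_j^2\bigr).
\end{gather*}
\end{example}

By the lemma, $g|w=\y^{-\rho}\tau_{w^{-1}}(\y^\rho g)$ is a right action of $W$
extending \eqref{eq:CG}. We can therefore form the invariant function
\begin{equation}\label{eq:f}
f=\sum_{w\in W}\Delta^{-1}\big|w\ \in\ \C(x_1,\dots,x_r),\qquad
\Delta=\prod_{\alpha\in\Phi^+}(1-\y^{2\alpha}).
\end{equation}
Since $\Delta$ is even for every root, $\Delta^{-1}|w$ is
$(1|w)(\x)/\Delta(w\x)$ in the notation of \cite{qmds}. Hence $f$ is the
function defined there. The next theorem contains all that we need to know
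about it. For a tuple $k$ of nonnegative integers, $|k|$ denotes the sum of
its entries.

\begin{theorem}\label{thm:local}
The function $f$ has a Taylor expansion
$\sum_k a(k;q)x_1^{k_1}\cdots x_r^{k_r}$ at the origin. There is a constant
$A>0$, depending only on $\Phi$, for which the following hold.
\begin{enumerate}
\item[(a)] We have $a(0;q)=1$ and $|a(k;q)|\le q^{A|k|}$.
\item[(b)] Fix $i$ and $\hat k=(k_j)_{j\ne i}$, and put $n=\sum_{j\sim i}k_j$
and $\gamma=\lfloor n/2\rfloor$. Then
\[
\sum_{k_i\ge0}a(k;q)x^{k_i}=
\begin{cases}Q(x)/(1-x)&\text{if $n$ is even},\\ Q(x)&\text{if $n$ is odd},
\end{cases}
\]
where $Q$ is a polynomial of degree at most $2\gamma$ satisfying
\[
Q(x)=(x\sqrt q)^{2\gamma}\,Q\bigl(1/(qx)\bigr).
\]
\item[(c)] For $|x|\le1$ we have $|Q(x)|\le q^{(2A+2)|\hat k|}$.
\end{enumerate}
\end{theorem}

The case $n=0$ of (b) is the limiting condition of \cite[Theorem 3.4]{qmds}.
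For the proof, let $\cR$ be the ring of rational functions of $y_1,\dots,y_r$
that admit a denominator with no zero on the closed polydisc $|y_j|\le1$. Let
$\|\cdot\|$ be the supremum norm on that polydisc.

\begin{lemma}\label{lem:regular}
The function $\Delta f$ lies in $\cR$ and takes the value $1$ at the origin.
Its norm is bounded independently of $q$.
\end{lemma}

\begin{proof}
The product $\y^{-2\rho}\Delta=\prod_{\alpha\in\Phi^+}(\y^{-\alpha}-\y^\alpha)$
is even for every root and changes sign under each $\sigma_i$. Pulling it out
of \eqref{eq:f} gives
\[
\Delta f=\sum_{w\in W}\sgn(w)\,\y^\rho\,\tau_w(\y^{-\rho}).
\]
Take a reduced word for $w$ and move the reflections to the right. This gives
$\tau_w=B_{\beta_1}\cdots B_{\beta_l}\,w$, with all $\beta_k$ positive. For a
positive root $\beta$ we have $b(\y^\beta)\in\cR$ and $\|b(\y^\beta)\|\le1$,
because $b$ maps the closed unit disc to itself. Also $\epsilon_\beta$ preserves
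$\cR$ and its norm. Hence, for any weight $\nu$ and any $h\in\cR$, we have
$B_\beta(\y^\nu h)=\y^\nu h'$ with $h'\in\cR$ and $\|h'\|\le2\|h\|$. It follows
that
\[
\Delta f=\sum_{w\in W}\sgn(w)\,\y^{\rho-w\rho}h_w,\qquad
h_w\in\cR,\quad\|h_w\|\le2^{l(w)},\quad h_1=1.
\]
For $w\ne1$, the factor $\y^{\rho-w\rho}$ is a nonconstant monomial in the
$y_j$ with nonnegative exponents. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma~\ref{lem:regular}, $f(0)=1$, and on the polydisc $|y_j|\le1/2$ the
function $f$ is holomorphic and bounded by a constant $c\ge1$ independent of
$q$. Cauchy's inequality gives $|a(k;q)|\le c(2\sqrt q)^{|k|}$. So (a) holds
with $A=3/2+\log_2c$.

For (b), expand $f$ in the variables $x_j$ with $j\ne i$, and let $T(y_i)$ be
the coefficient of $\prod_{j\ne i}x_j^{k_j}$. When these variables vanish,
$\Delta$ reduces to $1-y_i^2$. By Lemma~\ref{lem:regular}, therefore,
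$(1-t^2)T(t)$ is a rational function with no pole in $|t|\le1$. The monomial
$\prod_{j\ne i}x_j^{k_j}$ is multiplied by $(-1)^n$ under $\epsilon_{\alpha_i}$,
and by $y_i^n$ under $\sigma_i$. Comparing coefficients in $f|\sigma_i=f$, we
find
\[
T(t)=t^{n-1}b(t)\,T(1/t)\quad(n\text{ even}),\qquad
T(t)=t^{n-1}T(1/t)\quad(n\text{ odd}).
\]
Put $V(t)=(1-ut)T(t)$ in the first case and $V(t)=T(t)$ in the second. In both
cases
\begin{equation}\label{eq:V}
V(t)=t^{2\gamma}V(1/t).
\end{equation}
Thus $t^{-\gamma}V(t)$ is a rational function of $t+1/t$, and so has even order
at $t=\pm1$. Its poles there are at most simple, hence absent. So $V$ has no
pole in $|t|\le1$. By \eqref{eq:V} it then has no pole in $\C$, and is
$O(|t|^{2\gamma})$ at infinity. This proves (b), with $Q(x)=V(x\sqrt q)$.

For (c), put $m=|\hat k|$, so that $2\gamma\le m$. If $m=0$, then $Q=1$.
Otherwise $Q$ has at most $m+1$ coefficients, each bounded by $2q^{2Am}$
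according to (a), and $2(m+1)\le q^{2m}$.
\end{proof}

\begin{remark}\label{rem:compare}
A semilinear action of a finite Galois group always has a fixed basis, by
Hilbert's Theorem 90. Lemma~\ref{lem:action} uses the trivial converse. The
weights occurring in the $e_\mu$ pair with the roots of $W_J$ to at most $2$.
The same inequalities define, in the quadratic case, the finite Hecke algebra
module from which the construction of \cite{ssv} starts. The point here is that
in rank two, one vector from each of four orbits already spans $F$ over $F_J$.

The variables $y_i$ and $u$, and an expanded form of the factorization of
$\tau_w$, appear in \cite[\S2]{dipp}. That invariance cancels the poles at
$y_i=\pm1$ is observed in \cite[\S2]{cfg}.
\end{remark}

\section{Definition of the series}\label{sec:mds}

As in \cite{qmds}, number the nodes of the Dynkin diagram so that each node
either precedes all of its neighbors or follows all of them. This is possible
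because the diagram is a tree. For arbitrary $I,J\in\I(S)$, put
\[
[I,J]=\prod_{P\ne P'}\prs{P}{P'}^{\ord_P(I)\ord_{P'}(J)}\in\{\pm1\}.
\]
This symbol is completely multiplicative in each argument, and it equals
$\prs IJ$ when $I$ and $J$ are coprime.

\begin{defin}
For $\II=(I_1,\dots,I_r)\in\I(S)^r$, set
\begin{equation}\label{eq:H}
H(\II)=\prod_{\substack{i\sim j\\ i<j}}[I_i,I_j]\cdot
\prod_Pa(\ord_PI_1,\dots,\ord_PI_r;|P|).
\end{equation}
For $\Psi=(\psi_1,\dots,\psi_r)\in X^r$, write $\Psi(\II)=\prod_j\psi_j(I_j)$
and set
\[
Z_S(\s,\Psi)=\sum_{\II\in\I(S)^r}
\frac{\Psi(\II)H(\II)}{|I_1|^{s_1}\cdots|I_r|^{s_r}}.
\]
\end{defin}

Formula \eqref{eq:H} gives $H(P^{k_1},\dots,P^{k_r})=a(k;|P|)$. When
$I_1\cdots I_r$ is prime to $I_1'\cdots I_r'$, it also gives
\[
H(I_1I_1',\dots,I_rI_r')=H(\II)H(\II')
\prod_{\substack{i\sim j\\ i<j}}\prs{I_i}{I_j'}\prs{I_i'}{I_j}.
\]
These two rules are the definition of $H$ in \cite[\S4]{qmds}, so $Z_S$ is the
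series studied there. By Theorem~\ref{thm:local}(a) we have
$|H(\II)|\le|I_1\cdots I_r|^A$. In particular, the series converges absolutely
on the tube
\[
\Omega=\{\s:\re s_j>2A+4\text{ for all }j\}.
\]

We extend the notation $Z_S(\s,\Psi)$ linearly in the function $\Psi(\II)$. For
$E\in\E$, let $\delta_{i,E}(\II)$ be $1$ if $\prod_{j\sim i}I_j$ lies in the
class of $E$, and $0$ otherwise. By orthogonality of the characters of $R_C$,
the series $Z_S(\s,\Psi\delta_{i,E})$ is a finite linear combination of the
$Z_S(\s,\Psi')$ with $\Psi'\in X^r$.

\section{Functional equations and continuation to $\C^r$}\label{sec:fes}

Identify $\s\in\C^r$ with the point $\z=\sum_j(s_j-\frac12)\omega_j$ of
$\Lambda\otimes\C$. This gives a faithful action of $W$ on $\C^r$, in which
\[
(\sigma_i\s)_j=\begin{cases}1-s_i&\text{if }j=i,\\
s_j+s_i-\frac12&\text{if }j\sim i,\\ s_j&\text{otherwise.}\end{cases}
\]

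We first sum over a single index $i$. Fix $\psi\in X$ and the ideals $I_j$ for
$j\ne i$, and put
\[
N=\prod_{j\ne i}I_j,\qquad M=\prod_{j\sim i}I_j,\qquad
\hat L(s)=\sum_{I_i\in\I(S)}\frac{\psi(I_i)H(\II)}{|I_i|^s}.
\]
Let $\xi=\psi\chi_M$ if $i$ follows its neighbors, and
$\xi=\psi\,\eta(M,\cdot)\chi_M$ if it precedes them. By
Proposition~\ref{prp:symbol}, the conductor of $\xi$ is $M_0\f_S$ with $\f_S$
supported on $S$, and the function
\begin{equation}\label{eq:G}
G_i(s,\psi,E)=(|D_K|\,|\f_S|)^{1/2-s}\,\frac{L_S(1-s,\xi)}{L_S(s,\xi)}
\end{equation}
depends on the $I_j$ only through the representative $E\in\E$ of $M$. It is
holomorphic for $\re s<1$.

\begin{prp}\label{prp:one}
The function $(s-1)\hat L(s)$ is entire, and is $O(|N|^{2A+3})$ uniformly on
compact subsets of $\re s>0$. Moreover,
\begin{equation}\label{eq:oneFE}
\hat L(s)=G_i(s,\psi,E)\,|M|^{1/2-s}\,\hat L(1-s).
\end{equation}
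\end{prp}

\begin{proof}
Put $\theta(I)=\psi(I)[M,I]$ if $i$ follows its neighbors, and
$\theta(I)=\psi(I)[I,M]$ if it precedes them. This function is completely
multiplicative. So \eqref{eq:H} gives, for $\re s$ large,
\[
\hat L(s)=\pm\prod_P\ \sum_{k_i\ge0}a(k;|P|)\bigl(\theta(P)|P|^{-s}\bigr)^{k_i},
\]
where $k_j=\ord_PI_j$ for $j\ne i$, and the sign comes from the edges not
meeting $i$. Apply Theorem~\ref{thm:local}(b) at each $P$, with $n=\ord_PM$,
and call the resulting polynomial $Q_P$. It equals $1$ unless $P\mid N$. If $n$
is odd, then $\xi$ is ramified at $P$. If $n$ is even, then $P$ is prime to
$M_0$, and replacing $M$ by $M_0$ in the symbol shows that $\theta(P)=\xi(P)$.
Therefore
\[
\hat L(s)=\pm L^S(s,\xi)\prod_{P\mid N}Q_P\bigl(\theta(P)|P|^{-s}\bigr).
\]
The finite product, say $D(s)$, is entire. By Theorem~\ref{thm:local}(c) it is
bounded by $|N|^{2A+2}$ for $\re s\ge0$. Since $\theta(P)=\pm1$,
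Theorem~\ref{thm:local}(b) gives $D(s)=|M/M_0|^{1/2-s}D(1-s)$. Now apply
\eqref{eq:LFE} and \eqref{eq:convexity}.
\end{proof}

Let $\Omega_i\supset\Omega$ be the convex tube defined by $\re s_i>0$ and
$\re s_j>2A+4$ for $j\ne i$. The intersection $\Omega_i\cap\sigma_i\Omega_i$ is
nonempty, since $\sigma_i$ fixes every point with $s_i=1/2$.

\begin{theorem}\label{thm:fe}
For every $i$ and every $\Psi\in X^r$, the function $(s_i-1)Z_S(\s,\Psi)$
extends holomorphically to $\Omega_i$. On $\Omega_i\cap\sigma_i\Omega_i$ we
have
\begin{equation}\label{eq:ZFE}
Z_S(\s,\Psi)=\sum_{E\in\E}G_i(s_i,\psi_i,E)\,Z_S(\sigma_i\s,\Psi\delta_{i,E}).
\end{equation}
\end{theorem}

\begin{proof}
Take $\psi=\psi_i$ above. Then
\[
Z_S(\s,\Psi\delta_{i,E})=\sum\hat L(s_i)\prod_{j\ne i}\psi_j(I_j)|I_j|^{-s_j},
\]
the sum being over those $(I_j)_{j\ne i}$ for which $M$ is in the class of $E$.
By Proposition~\ref{prp:one}, this sum multiplied by $s_i-1$ converges locally
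uniformly on $\Omega_i$. Apply \eqref{eq:oneFE} to each term. The factor
$|M|^{1/2-s_i}$ changes $s_j$ into $s_j+s_i-\frac12$ for $j\sim i$. Summing over
$E$ gives \eqref{eq:ZFE}.
\end{proof}

Let $\vec Z_S(\s)$ be the vector with entries $Z_S(\s,\Psi)$, $\Psi\in X^r$,
and put
\[
\Pi(\s)=\prod_{\alpha\in\Phi}\bigl(\langle\z,\alpha\rangle-\tfrac12\bigr).
\]
This polynomial is $W$-invariant. Since
$(w\s)_j-1=\langle\z,w^{-1}\alpha_j\rangle-\frac12$, its linear factors are
exactly the distinct functions $(w\s)_j-1$.

\begin{theorem}[Chinta--Gunnells]\label{thm:main}
For every $\Psi\in X^r$, the product $\Pi(\s)Z_S(\s,\Psi)$ extends to an entire
function. Thus $Z_S(\s,\Psi)$ is meromorphic on $\C^r$, and holomorphic away
from the hyperplanes $(w\s)_j=1$, where $w\in W$ and $1\le j\le r$. The
equations \eqref{eq:ZFE} hold on all of $\C^r$ and generate a group of
functional equations isomorphic to $W$: for each $w\in W$ there is a matrix
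$\mathcal G(\s;w)$, a product of matrices formed from the factors
\eqref{eq:G}, such that
\[
\vec Z_S(\s)=\mathcal G(\s;w)\,\vec Z_S(w\s).
\]
\end{theorem}

\begin{proof}
Put $Z^*=\Pi\,\vec Z_S$. By Theorem~\ref{thm:fe}, $Z^*$ extends holomorphically
to each $\Omega_i$, and on $\Omega_i\cap\sigma_i\Omega_i$ we have
\begin{equation}\label{eq:star}
Z^*(\s)=\mathcal G_i(s_i)\,Z^*(\sigma_i\s),
\end{equation}
where $\mathcal G_i$ is a meromorphic matrix that is holomorphic for
$\re s_i<1$.

Consider all the convex tubes containing $\Omega$ to which $Z^*$ extends
holomorphically. Any two of them meet in a convex set containing $\Omega$, so
the extensions agree and define a function on the union. By Bochner's theorem
this function extends to the convex hull of the union. Hence there is a largest
such tube $U$, and it contains every $\Omega_i$. We claim that
\begin{equation}\label{eq:step}
\s\in U\ \text{ and }\ \re s_i>0\quad\Longrightarrow\quad\sigma_i\s\in U.
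\end{equation}
Indeed, the right side of \eqref{eq:star} is holomorphic on the convex tube
$U'=\sigma_iU\cap\{\re s_i<1\}$. It agrees with $Z^*$ on the nonempty open
subset $\Omega_i\cap\sigma_i\Omega_i$ of the convex set $U\cap U'$, and hence on
all of $U\cap U'$. So $Z^*$ extends to the connected tube $U\cup U'$. By
Bochner's theorem and maximality, $U'\subset U$. This is \eqref{eq:step}.

Now use the coordinate $\z$. For large real $t$, the point $t\rho$ lies in
$\Omega$. If $l(\sigma_iw)>l(w)$, then at the point $tw\rho$ we have
$s_i=\frac12+t\langle\rho,w^{-1}\alpha_i\rangle>0$. By \eqref{eq:step} and
induction on the length, $U$ contains $tw\rho$ for every $w\in W$. In
particular it contains $-t\rho$. But an arbitrary point $\z$ is the midpoint of
$-t\rho$ and $2\z+t\rho$, and the latter lies in $\Omega$ once $t$ is large
enough. Therefore $U=\C^r$.

By the identity theorem, \eqref{eq:ZFE} now holds everywhere as an equation of
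meromorphic functions. Composing these equations along a word for $w$ gives
$\mathcal G(\s;w)$.
\end{proof}

\begin{remark}
Like \cite[\S5]{qmds}, we have taken the $\psi_j$ to be quadratic. The same
proof continues $Z_S(\s,\Psi)$ for arbitrary id\`ele class characters
unramified outside $S$. After translating $\s$, we may assume that they are
trivial on a fixed copy of $\R_{>0}$ that splits the norm map. Such characters
are unitary and form a group containing $X$, and their quadratic twists have
$L$-functions with no pole away from $s=1$. In Proposition~\ref{prp:one} we now
have $\theta(P)=\pm\psi(P)$. The functional equation thus replaces $\psi$ by
$\bar\psi$, and $D(s)$ contributes an extra factor $\psi(M/M_0)$. By the rule
for unramified twists of local $\epsilon$-factors \cite[\S3]{tate}, the root
number of $\xi$ is $\psi(M_0)$ times a constant depending only on $i$, $\psi$
and $E$. So \eqref{eq:ZFE} holds with $\psi_i$ replaced on the right by
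$\bar\psi_i$, and $\psi_j$ by $\psi_i\psi_j$ for $j\sim i$, with factors that
are still holomorphic for $\re s_i<1$. The tubes $\Omega_i$ do not depend on
$\Psi$, so the proof of Theorem~\ref{thm:main} applies to all these series
simultaneously.
\end{remark}

\end{document}
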